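# Permanents and Hamiltonian permanents of dense matrices via row expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok proved that if the entries of an $n\times n$ matrix lie between a fixed $\delta>0$ and $1$, then its permanent and its Hamiltonian permanent are within a factor of $n^{O(\ln n)}$ of each other. We prove this by a short induction on $n$, expanding both quantities along the last row. The induction improves the factor to $n^{1/\delta^2}$. The same expansion also gives Barvinok's theorem that the permanent is concentrated on permutations with $O(\ln n)$ cycles.

## 1. Introduction and main results

A permutation of $\{1,\dots,n\}$ can be viewed as a cycle cover of the complete directed graph with loops, and the Hamiltonian cycles are the covers with one cycle. Suppose that the edges carry positive weights of comparable size. The main theorem of [Ba13] says that the Hamiltonian cycles then account for a sizable share of the total weight of all covers. Our proof rests on two observations:

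1) the row expansion of the sum over Hamiltonian cycles looks like the row expansion of the permanent with one of its $n$ terms left out;

2) in the expansion of the permanent, that term is at most a constant times any other term.

### (1.1) Permanents and Hamiltonian permanents

Let $S_n$ be the symmetric group, let $c(\sigma)$ be the number of cycles of $\sigma\in S_n$, fixed points included, and let $H_n=\{\sigma\in S_n:\ c(\sigma)=1\}$. For an $n\times n$ matrix $A=(a_{ij})$ we write

$$w_A(\sigma)=\prod_{i=1}^n a_{i\sigma(i)},\qquad \operatorname{per}A=\sum_{\sigma\in S_n}w_A(\sigma),\qquad \operatorname{ham}A=\sum_{\sigma\in H_n}w_A(\sigma).$$

Throughout, $0<\delta<1$, and we consider matrices with

$$\delta\le a_{ij}\le 1\quad\text{for all}\quad i,j. \tag{1.1.1}$$

**(1.2) Theorem.** *For every $n\ge1$ and every $n\times n$ matrix $A$ satisfying (1.1.1),*

$$n^{-1/\delta^2}\operatorname{per}A\ \le\ \operatorname{ham}A\ \le\ \operatorname{per}A .$$

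Some polynomial loss is unavoidable, since $\operatorname{ham}A=n^{-1}\operatorname{per}A$ for the matrix of all ones.

Theorem 1.2 of [Ba13] has the factor $(\delta n)^{-\gamma\ln n}$, for some $\gamma=\gamma(\delta)>0$, in place of $n^{-1/\delta^2}$. To recover it, let $n_0$ be the least integer exceeding $1/\delta$ and put $\gamma=\delta^{-2}/\ln(\delta n_0)$. Then

$$(\delta n)^{-\gamma\ln n}=n^{-\gamma\ln(\delta n)}\le n^{-1/\delta^2}\quad\text{for all}\quad n>1/\delta .$$

The case $n=1$ is trivial. The range $2\le n\le 1/\delta$ has to be excluded from the statement in [Ba13], because there the printed factor is at least $1$, while $\operatorname{ham}A<\operatorname{per}A$.

In [Ba13], the comparison is deduced from a bound on the typical number of cycles. We do not need that bound, but it follows from the same expansion.

**(1.3) Theorem.** *For every $n\times n$ matrix $A$ satisfying (1.1.1),*

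$$\sum_{\substack{\sigma\in S_n:\\ c(\sigma)\le 4+4\delta^{-2}\ln n}} w_A(\sigma)\ \ge\ \frac34\operatorname{per}A .$$

This is Theorem 1.3 of [Ba13], with $3/4$ in place of $1/2$. The results of [Ba13] on closed walks and spanning trees are independent of these two theorems, and we do not treat them.

### (1.4) Earlier work

Barvinok's proof has four steps. He bounds the probability that a given vertex lies on a cycle of length $m$, for each $m$. He deduces a bound on the expected number of cycles and then applies the Markov inequality. Finally, he patches each cover with few cycles into a Hamiltonian cycle and counts the preimages of this map. See also [Ba15], from which the estimate is quoted in [BS16] with the same factor $n^{O(\ln n)}$.

The ingredients of our proof are known. The expansion of $\operatorname{ham}A$ in Lemma 2.1 was used by Rasmussen [Ra94] to estimate the number of Hamiltonian cycles, and its weighted form is Lemma 4 of Zhang and Bai [ZB08]. The bijection behind it is a step of the Chinese restaurant construction of permutations [Pi06, Section 3.1]. Inequality (2.1.2) is essentially the case $m=1$ of Lemma 2.1 of [Ba13]. What we add is the induction that combines them. The smaller matrices in the expansion again satisfy (1.1.1), so a bound for one loop is enough, and the four steps above are no longer needed. We prove both ingredients in full.

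Polynomial bounds on the ratio of the number of cycle covers to the number of Hamiltonian cycles are known for unweighted graphs of large minimum degree. They were obtained by Dyer, Frieze and Jerrum [DFJ98] for undirected graphs and in [ZB08, Theorem 9] for directed graphs, by assigning weights to the moves that merge two cycles. For matrices arising from nearly regular tournaments, Divoux and Wang [DW26] obtain precise asymptotics of the Hamiltonian permanent by analytic methods.

### (1.5) An application

For fixed $\delta$, matrix scaling approximates the permanent of a matrix satisfying (1.1.1) within a factor of $n^{O(1)}$ in deterministic polynomial time; see [LSW00], [BS11] and [Ba13, Section 1.1]. By Theorem 1.2, the same algorithm approximates $\operatorname{ham}A$ within a factor of $n^{O(1)}$. This can replace the $n^{O(\ln n)}$ approximation in the Hamiltonicity test of [Ba13, Section 1.9].

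## 2. Proofs of Theorems 1.2 and 1.3

Put $\theta=\delta^{-2}>1$. Let $A$ be an $n\times n$ matrix satisfying (1.1.1), with $n\ge2$. Let $A_n$ be the matrix $A$ without its last row and last column. For $j<n$, let $A_j$ be the matrix $A_n$ with its $j$-th column replaced by $(a_{1n},\dots,a_{n-1,n})^T$. Each of $A_1,\dots,A_n$ is an $(n-1)\times(n-1)$ matrix satisfying (1.1.1).

**(2.1) Lemma.** *We have*

$$\operatorname{per}A=\sum_{j=1}^{n}a_{nj}\operatorname{per}A_j,\qquad \operatorname{ham}A=\sum_{j=1}^{n-1}a_{nj}\operatorname{ham}A_j \tag{2.1.1}$$

*and*

$$a_{nn}\operatorname{per}A_n\ \le\ \frac{\theta}{n-1}\sum_{j=1}^{n-1}a_{nj}\operatorname{per}A_j. \tag{2.1.2}$$

*Proof.* Given $\sigma\in S_n$ with $\sigma(n)=j$, let $\sigma'\in S_{n-1}$ be obtained by erasing $n$ from its cycle. If $j<n$, the path $i\to n\to j$ becomes the edge $i\to j$, whose weight in $A_j$ is $a_{in}$. If $j=n$, the loop at $n$ disappears. All other edges keep their weights, so

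$$w_A(\sigma)=a_{nj}\,w_{A_j}(\sigma'),\qquad c(\sigma)=\begin{cases}c(\sigma')&\text{if } j<n,\\ c(\sigma')+1&\text{if } j=n.\end{cases} \tag{2.1.3}$$

For each $j$, the map $\sigma\mapsto\sigma'$ is a bijection from $\{\sigma:\ \sigma(n)=j\}$ onto $S_{n-1}$: its inverse inserts $n$ just before $j$, or as a loop if $j=n$. Summing the weights over $S_n$ and over $H_n$ gives (2.1.1).

For $j<n$, the matrices $A_j$ and $A_n$ differ only in one column, so (1.1.1) gives $\operatorname{per}A_j\ge\delta\operatorname{per}A_n$. Also, $a_{nj}\ge\delta a_{nn}$. Hence $a_{nn}\operatorname{per}A_n\le\theta\,a_{nj}\operatorname{per}A_j$, and averaging over $j<n$ gives (2.1.2). ∎

### (2.2) Proof of Theorem 1.2

The upper bound holds because all weights are positive. We prove $\operatorname{per}A\le n^\theta\operatorname{ham}A$ by induction on $n$. For $n=1$ the two sides are equal. For $n\ge2$, Lemma 2.1 and the induction hypothesis for $A_1,\dots,A_{n-1}$ give

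$$\begin{aligned}
\operatorname{per}A\ &\le\ \Bigl(1+\frac{\theta}{n-1}\Bigr)\sum_{j=1}^{n-1}a_{nj}\operatorname{per}A_j\\
&\le\ \Bigl(1+\frac1{n-1}\Bigr)^{\theta}(n-1)^{\theta}\sum_{j=1}^{n-1}a_{nj}\operatorname{ham}A_j\ =\ n^{\theta}\operatorname{ham}A,
\end{aligned}$$

where we used Bernoulli's inequality $1+\theta x\le(1+x)^\theta$ for $x\ge 0$. ∎

### (2.3) Proof of Theorem 1.3

Choose $\sigma\in S_n$ with probability $w_A(\sigma)/\operatorname{per}A$, and let $\mu(A)$ be the expectation of $c(\sigma)$. We prove by induction on $n$ that

$$\mu(A)\le 1+\theta\ln n. \tag{2.3.1}$$

For $n=1$ this is an equality. For $n\ge2$, let $p_j=a_{nj}\operatorname{per}A_j/\operatorname{per}A$ be the probability that $\sigma(n)=j$. Inequality (2.1.2) says that $(n-1)p_n\le\theta(1-p_n)$, so

$$p_n\ \le\ \frac{\theta}{n-1+\theta}\ \le\ \frac{\theta}{n}\ \le\ \theta\ln\frac{n}{n-1}.$$

By (2.1.3), conditionally on $\sigma(n)=j$, the permutation $\sigma'$ has the distribution defined by $A_j$. Therefore

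$$\mu(A)=p_n+\sum_{j=1}^n p_j\,\mu(A_j)\ \le\ \theta\ln\frac n{n-1}+1+\theta\ln(n-1)=1+\theta\ln n,$$

which proves (2.3.1). By the Markov inequality, the event $c(\sigma)>4+4\theta\ln n$ has probability at most $1/4$. ∎

## References

[Ba13] A. Barvinok, *Partition functions for dense instances of combinatorial enumeration problems*, preprint arXiv:1305.2533 (May 2013).

[Ba15] A. Barvinok, *On testing Hamiltonicity of graphs*, Discrete Mathematics **338** (2015), 53–58.

[BS11] A. Barvinok and A. Samorodnitsky, *Computing the partition function for perfect matchings in a hypergraph*, Combinatorics, Probability and Computing **20** (2011), 815–835.

[BS16] A. Barvinok and P. Soberón, *Computing the partition function for graph homomorphisms with multiplicities*, Journal of Combinatorial Theory, Series A **137** (2016), 1–26.

[DFJ98] M. Dyer, A. Frieze and M. Jerrum, *Approximately counting Hamilton paths and cycles in dense graphs*, SIAM Journal on Computing **27** (1998), 1262–1272.

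[DW26] A. Divoux and S. Wang, *The maximum number of Hamiltonian cycles in tournaments*, preprint arXiv:2610.23755 (2026).

[LSW00] N. Linial, A. Samorodnitsky and A. Wigderson, *A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents*, Combinatorica **20** (2000), 545–568.

[Pi06] J. Pitman, *Combinatorial Stochastic Processes*, Lecture Notes in Mathematics **1875**, Springer, 2006.

[Ra94] L. E. Rasmussen, *Approximating the permanent: a simple approach*, Random Structures & Algorithms **5** (1994), 349–361.

[ZB08] J. Zhang and F. Bai, *An improved FPRAS for counting the number of Hamiltonian cycles in dense digraphs*, preprint arXiv:0812.1123 (2008).
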